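\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Err}{Err}

\begin{document}
\title[Equilibria and dual cells]{On counting the equilibria of finely discretized surfaces by dual cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A05, 52C05}
\keywords{equilibrium, convex surface, polyhedral approximation, Voronoi cell, lattice point.}

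\begin{abstract}
We give a short proof of the theorem of Domokos, L\'angi and Szab\'o on the numbers of stable, saddle and unstable equilibria that a fine, equidistant discretization of a convex surface has near an equilibrium of the surface. Vertices, edges and faces are handled by a single criterion, and the three imaginary equilibrium indices appear as the coefficients of one determinant. The proof needs only a $C^2$ surface and slightly improves the error terms. One of the three original error terms is incorrect as printed; we show this by an example and prove the corrected estimate.
\end{abstract}
\maketitle

\section{Introduction}

Counting the positions in which a solid can rest is a problem that goes back to Archimedes. For a convex body on a horizontal plane, the equilibria are the critical points of the distance between the boundary and the center of gravity. If they are nondegenerate, then the numbers $S$, $N$ and $U$ of the stable, saddle and unstable ones are tied together by the Poincar\'e--Hopf formula $S+U-N=2$. A homogeneous convex disk has at least four equilibria \cite{DPR}, whereas a homogeneous convex body in space may have only two \cite{VD}. A survey of the subject is given in \cite{LV}.

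Scanned pebbles, in contrast, have many equilibria, which gather in small clusters called \emph{flocks}. Domokos, L\'angi and Szab\'o \cite{DLS} explained this by discretizing a smooth convex surface along a fine parameter grid. Consider an equilibrium of the surface at distance $\rho$ from the center of gravity, with principal curvatures $\kappa_1,\kappa_2\le 0$. Their main theorem \cite[Theorem 2]{DLS} says that the numbers of faces, edges and vertices carrying an equilibrium in the corresponding flock stay within explicit bounds of the \emph{imaginary equilibrium indices}
\begin{equation}\label{eq:indices}
S^\star=\frac{1}{|(1+\rho\kappa_1)(1+\rho\kappa_2)|},\qquad
N^\star=-\rho(\kappa_1+\kappa_2)S^\star,\qquad
U^\star=\rho^2\kappa_1\kappa_2S^\star .
\end{equation}
Flocks were studied further in \cite{DL} and \cite{DLSi}, but we know of no other proof of this theorem.

The proof in \cite{DLS} treats vertices, faces and edges separately. For each, it expands the relevant angle conditions (up to order four in the case of faces) and arrives at a lattice point problem in a hexagon, in triangles or in parallelograms. We keep the reduction to lattice points, as well as the idea of bounding the error by the widths of these polygons. What we replace is the computation. One second order expansion, of the inner product of two vertices, shows that all the polygons have the form
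\[
(A-B)^{-1}(\sigma^*-A\sigma).
\]
Here $A$ and $B$ are the suitably scaled fundamental forms, $\sigma$ is a cell of the grid, and $\sigma^*$ is its dual cell. The areas and the widths can then be read off from a hexagon.

The tools are familiar from other contexts. The cells $\sigma^*$ are linear images of the Voronoi cells of $\Z^2$ in the metric $B$, and we describe them by Selling's parameters (cf.\ \cite{CS}). Our criterion is an analogue of the fact that the critical points of the distance from a finite set are the points where a Delaunay cell meets its dual Voronoi cell \cite{Si}. Sums of a cell and its dual occur in Edelsbrunner's mixed complex \cite{Ed}, whose volumes are computed in \cite{EN}. The lattice point estimate is Davenport's \cite{Da}. Everything needed for the main theorem is proved below.

One point of the statement has to be changed. The error term for saddles printed in the arXiv version of \cite{DLS}, to which all our references are made, contains misplaced factors, and with that term the inequality is false. Once the factors are put in their places, the term becomes the sum of the other two error terms, and this is the form in which we prove it.

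Section~\ref{sec:prelim} contains the notation and the lattice point estimate. We state and prove the theorem in Section~\ref{sec:3D}, and deduce in Section~\ref{sec:average} that the numbers in (\ref{eq:indices}) are exact averages. The correction and the counterexample are given in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

The reference point is the origin $o$ of $\R^3$. The standard basis of $\R^2$ is $e_1,e_2$, and $[x_0,\dots,x_k]$ is the convex hull of $x_0,\dots,x_k$. For a vector or a matrix, $\|\cdot\|_1$ is the sum of the absolute values of the entries, and $\|\cdot\|_\infty$ is their maximum. The following notion is taken from \cite{DLS}.

\begin{defn}\label{defn:equi}
A point $q$ of a polyhedral surface $P\not\ni o$ is an \emph{equilibrium point} if $\langle q,p\rangle\le\langle q,q\rangle$ for all $p\in P$ in some neighborhood of $q$. It is \emph{carried} by the vertex, edge or face that contains it in its relative interior.
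\end{defn}

For a bounded convex set $X\subset\R^2$, let $w_1(X)$ and $w_2(X)$ be the lengths of its projections on the coordinate axes, and let $w=w_1+w_2$. Then $w$ is monotone, $w(X\pm Y)=w(X)+w(Y)$, and $w([0,x])=\|x\|_1$.

\begin{lem}[Davenport]\label{lem:count}
If $X\subset\R^2$ is bounded and convex, and $\Gamma$ is a translate of $\Z^2$, then $|\card(X\cap\Gamma)-\area X|\le w(X)+1$.
\end{lem}

\begin{proof}
The number of points of a translate of $\Z$ in an interval differs from the length of the interval by at most one. At most $w_1(X)+1$ vertical lines of $\Gamma$ meet $X$, so $\card(X\cap\Gamma)$ is within $w_1(X)+1$ of the total length $\ell$ of the chords they cut from $X$. Now $\ell=\int\nu(y)\,dy$, where $\nu(y)$ is the number of these lines met by the horizontal chord of $X$ at height $y$. As $\nu(y)$ is within one of the length of that chord, $|\ell-\area X|\le w_2(X)$.
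\end{proof}

\section{The equilibria of surfaces}\label{sec:3D}

We work in the setting of \cite{DLS}. Let $r:[u_1,u_2]\times[v_1,v_2]\to\R^3$ be a regular $C^2$ parametrization of a part of the boundary of a convex body containing $o$ in its interior. Suppose that $(0,0)$ is an interior point of the domain, and that the tangent plane at $m=r(0,0)$ is orthogonal to $m$. Put $\rho=\|m\|$. Let $E,F,G$ and $L,M,N$ be the first and second fundamental quantities at $m$, the latter with respect to the outer normal $m/\rho$. We assume that $1+\rho\kappa_i\neq0$ for both principal curvatures $\kappa_i$ at $m$.

Set $h=\frac{u_2-u_1}{n}$, $\lambda=\frac{v_2-v_1}{u_2-u_1}$ and $p(x)=r(hx_1,\lambda hx_2)$. The division points of the equidistant $n\times n$ partition of the domain are mapped to the points $p(x)$, where $x$ runs over a part of a translate $\Gamma_n$ of $\Z^2$. Each grid square gives four such points. We cut the square by the diagonal that corresponds to an edge of the convex hull of these points and $o$; if the four points are coplanar, either diagonal may be chosen. This gives a triangulation $\T_n$, and the polyhedral surface $P^n$ is its image under the piecewise linear extension of $p$. Only the part near $m$ will matter, and we identify the cells of $\T_n$ with those of $P^n$. Let $U^n(K)$, $N^n(K)$ and $S^n(K)$ count the equilibria carried by the vertices, edges and triangles, respectively, that have a vertex in the \emph{window} $[-K,K]^2$.

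As in \cite{DLS}, the mesh ratio is subject to the condition\footnote{This is how the condition is used in the proof in \cite{DLS} and restated in its last section. At its first occurrence the absolute value signs are missing.}
\begin{equation}\label{eq:mesh}
\lambda|M|\le|L|,\qquad \lambda|M|\le\lambda^2|N|.
\end{equation}
We collect the data in the matrices
\[
A=\begin{pmatrix}E&\lambda F\\ \lambda F&\lambda^2G\end{pmatrix},\qquad
B=-\rho\begin{pmatrix}L&\lambda M\\ \lambda M&\lambda^2N\end{pmatrix},\qquad H=A-B .
\]
Here $A$ is positive definite, $B$ is positive semidefinite, and the eigenvalues of $A^{-1}B$ are $-\rho\kappa_1$ and $-\rho\kappa_2$. Hence $\det H=(1+\rho\kappa_1)(1+\rho\kappa_2)\det A\ne0$, and
\begin{equation}\label{eq:det}
\frac{\det(tA+B)}{|\det H|}=U^\star+N^\star t+S^\star t^2 .
\end{equation}
Finally, let
\[
\omega_U=\|H^{-1}\diag(B_{11},B_{22})\|_1,\qquad \omega_S=\|H^{-1}A\|_1 .
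\]

\begin{thm}\label{thm:main}
Let $K\ge\max\{U^\star,N^\star,S^\star\}$. Then for all sufficiently large $n$,
\begin{align*}
|U^n(K)-U^\star|&\le\omega_U+1,\\
|S^n(K)-S^\star|&\le2\omega_S+3,\\
|N^n(K)-N^\star|&\le\omega_U+2\omega_S+4 .
\end{align*}
\end{thm}

The error terms of \cite{DLS} are $\Err_U=\omega_U+2$, $\Err_S=2\omega_S+4$ and, after correction, $\Err_N=\omega_U+2\omega_S+6$; see Remarks~\ref{rem:compare} and~\ref{rem:correct}. Thus Theorem~\ref{thm:main} contains the corrected form of \cite[Theorem 2]{DLS}.

The proof rests on Taylor's formula
\begin{equation}\label{eq:taylor}
p(x)=m+h(x_1r_u+\lambda x_2r_v)+\tfrac{h^2}{2}\big(x_1^2r_{uu}+2\lambda x_1x_2r_{uv}+\lambda^2x_2^2r_{vv}\big)+o(h^2),
\end{equation}
where the derivatives are taken at $(0,0)$. As $m$ is orthogonal to $r_u$ and $r_v$, it gives
\begin{equation}\label{eq:inner}
\langle p(x),p(y)\rangle=\rho^2+h^2\big(\langle Ax,y\rangle-\beta(x)-\beta(y)\big)+o(h^2),
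\qquad \beta(x)=\tfrac12\langle Bx,x\rangle .
\end{equation}
Both formulas hold uniformly on bounded sets. We need two lemmas, the first of which was also observed in \cite{DLS}.

\begin{lem}\label{lem:diagonal}
If $M>0$, then in any fixed bounded region all diagonals of $\T_n$ are parallel to $e_1+e_2$ for large $n$.
\end{lem}

\begin{proof}
Let $\nu$ be the unit vector orthogonal to both $[p(z),p(z+e_1+e_2)]$ and $[p(z+e_1),p(z+e_2)]$, with its sign chosen so that $\nu\to m/\rho$. The function $\langle\nu,\cdot\rangle$ is constant on each of these segments. By (\ref{eq:taylor}), its value on the first one tends to $\rho$, and exceeds its value on the second one by $\frac12h^2(\lambda M+o(1))>0$. So the first segment is an edge of the convex hull of the four points and $o$.
\end{proof}

Consider any triangulation obtained from a translate of $\Z^2$ by cutting each unit square along a diagonal, and let $\sigma$ be a vertex, an edge or a triangle of it. The \emph{neighbors} of $\sigma$ are the vertices, other than those of $\sigma$, of the triangles containing $\sigma$. None of them lies in $\aff\sigma$. We say that a function \emph{peaks at} $\sigma$ if it takes a common value at the vertices of $\sigma$, and no larger value at any neighbor. Then Definition~\ref{defn:equi} takes the following form: a relative interior point $q$ of a cell of $P^n$ is an equilibrium if and only if
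\begin{equation}\label{eq:peak}
y\mapsto\langle q,p(y)\rangle\quad\text{peaks at this cell.}
\end{equation}
For a cell $\sigma$ of such a triangulation of $\Z^2$, we put $\varphi_\xi(y)=\langle\xi,y\rangle-\beta(y)$ and
\[
\sigma^*=\{\xi\in\R^2:\varphi_\xi\text{ peaks at }\sigma\},\qquad Z_\sigma=H^{-1}(\sigma^*-A\sigma).
\]
We call $\sigma^*$ the \emph{dual cell} of $\sigma$. Interiors below are taken in $\R^2$.

\begin{lem}\label{lem:criterion}
Suppose that, along a sequence of values of $n$, we have $z_n\to z$, and $z_n+\sigma$ is a cell of $\T_n$ whose neighbors are those of $\sigma$ translated by $z_n$. Then, for large $n$, this cell carries exactly one equilibrium if $z\in\inter Z_\sigma$, and none if $z\notin Z_\sigma$. In any case it carries at most one.
\end{lem}

\begin{proof}
Let $x_0,\dots,x_k$ be the vertices of $\sigma$, and let $q_n:\aff\sigma\to\R^3$ be the affine map with $q_n(x_i)=p(z_n+x_i)$. The function
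\[
f_n(s,y)=h^{-2}\langle q_n(s),\,p(z_n+y)-p(z_n)\rangle
\]
is affine in $s$. By (\ref{eq:inner}), first for $s=x_i$ and hence for all $s\in\aff\sigma$,
\[
f_n(s,y)\to\langle A(z+s),y\rangle-\beta(z+y)+\beta(z)=\varphi_{Hz+As}(y).
\]
By (\ref{eq:peak}), the equilibria on the cell correspond to the points $s\in\relint\sigma$ for which $f_n(s,\cdot)$ peaks at $\sigma$.

The conditions $f_n(s,x_i)=f_n(s,x_0)$, $1\le i\le k$, form a linear system for $s\in\aff\sigma$. The limit system has the positive definite matrix $\big(\langle A(x_j-x_0),x_i-x_0\rangle\big)$. So for large $n$ there is a unique solution $s_n$, and it tends to the solution $s(z)$ of the limit system, which is an affine function of $z$. The cell carries an equilibrium exactly when the barycentric coordinates of $s_n$ are positive and the numbers $f_n(s_n,x_0)-f_n(s_n,y)$ are nonnegative for all neighbors $y$.

These finitely many quantities tend to affine functions $\ell_j(z)$. All the $\ell_j(z)$ are nonnegative if and only if $Hz+As\in\sigma^*$ for some $s\in\sigma$, that is, if and only if $z\in Z_\sigma$. This settles the case $z\notin Z_\sigma$.

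It remains to see that no $\ell_j$ vanishes identically, since then all of them are positive on $\inter Z_\sigma$. Take $s\in\relint\sigma$, and take $\xi$ such that $\varphi_\xi$ is constant on the vertices of $\sigma$. For a given neighbor $y$, we can arrange that $\varphi_\xi(y)\ne\varphi_\xi(x_0)$ by adding to $\xi$ a vector orthogonal to $\sigma$. At $z=H^{-1}(\xi-As)$ we have $s(z)=s$, and so neither the barycentric coordinates nor the function belonging to $y$ vanish there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $v$ by $-v$ changes the signs of $F$ and $M$, and changes nothing in the statement. So let $M\ge0$. By (\ref{eq:mesh}), the numbers $c=-B_{12}$, $a=B_{11}-c$ and $b=B_{22}-c$ are nonnegative, and
\[
2\beta(x)=ax_1^2+bx_2^2+c(x_1-x_2)^2 .
\]

It is enough to show that every sequence $n\to\infty$ has a subsequence along which the estimates hold. Write $\Gamma_n=\theta_n+\Z^2$ with $\theta_n\in[0,1]^2$. We may then assume that $\theta_n\to\theta$, and that $\T_n-\theta_n$ does not depend on $n$ in $[-K-4,K+4]^2$. Put $\Gamma=\theta+\Z^2$, and for $z\in\Gamma$ let $z_n=z+\theta_n-\theta$. Every cell that we count has the form $z_n+\sigma$ with $\sigma\subset[0,1]^2$. There are finitely many of them, so for large $n$ the conclusion of Lemma~\ref{lem:criterion} holds for all of them at once.

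In Part 1 we assume that the sets $Z_\sigma$ lie in $[-K+1,K-1]^2$. This ensures that, for large $n$, the cells $z_n+\sigma$ with $z\in\inter Z_\sigma$ are in the window. The assumption is used only for the lower estimates, and we remove it in Part 2.

\medskip\noindent
\emph{Part 1: Counting the equilibria.}

\emph{Case 1,} $M>0$. By Lemma~\ref{lem:diagonal}, each cell is a translate of exactly one of the six cells in the table below. The neighbors of the vertex $0$ are $\pm e_1$, $\pm e_2$ and $\pm(e_1+e_2)$, so its dual cell is the possibly degenerate hexagon
\[
\Omega=\Big\{\xi:\ |\xi_1|\le\tfrac{a+c}2,\ \ |\xi_2|\le\tfrac{b+c}2,\ \ |\xi_1+\xi_2|\le\tfrac{a+b}2\Big\}.
\]
It arises from the rectangle $R$ given by the first two inequalities by cutting off two isosceles right triangles with legs $c$. By definition, the dual cell of an edge $[0,e]$ is the side of $\Omega$ on the line $\langle\xi,e\rangle=\beta(e)$. The dual cells of the two triangles are the vertices $\frac12(a\pm c,\,b\mp c)$ of $\Omega$. With $\alpha_i=\|H^{-1}Ae_i\|_1$ and $\gamma_i=\|H^{-1}e_i\|_1$, we have $\omega_S=\alpha_1+\alpha_2$ and $\omega_U=w(H^{-1}R)=(a+c)\gamma_1+(b+c)\gamma_2$, and we obtain the following.
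\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\sigma&\sigma^*\text{, up to translation}&\area(\sigma^*-A\sigma)&w(Z_\sigma)\le\\ \hline
\{0\}&\Omega&(a+c)(b+c)-c^2&\omega_U\\ \hline
{[0,e_1]}&[0,be_2]&bA_{11}&\alpha_1+b\gamma_2\\
{[0,e_2]}&[0,ae_1]&aA_{22}&\alpha_2+a\gamma_1\\
{[0,e_1+e_2]}&[0,c(e_1-e_2)]&c(A_{11}+2A_{12}+A_{22})&\omega_S+c(\gamma_1+\gamma_2)\\ \hline
{[0,e_1,e_1+e_2]}&\text{a point}&\frac12\det A&\omega_S\\
{[0,e_2,e_1+e_2]}&\text{a point}&\frac12\det A&\omega_S
\end{array}
\]
In the three blocks, the areas add up to $\det B$, $A_{11}B_{22}+A_{22}B_{11}-2A_{12}B_{12}$ and $\det A$. These are the coefficients of $\det(tA+B)$. Hence, by (\ref{eq:det}), the areas of the sets $Z_\sigma$ add up to $U^\star$, $N^\star$ and $S^\star$, respectively. The entries of the last column add up to $\omega_U$, $\omega_U+2\omega_S$ and $2\omega_S$.

By Lemma~\ref{lem:criterion}, the number of equilibria on the translates of $\sigma$ lies between $\card(\Gamma\cap\inter Z_\sigma)$ and $\card(\Gamma\cap Z_\sigma)$. By Lemma~\ref{lem:count}, it is therefore within $w(Z_\sigma)+1$ of $\area Z_\sigma$. Summing over each block proves the three estimates.

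\emph{Case 2,} $M=0$. Now the diagonals may vary from square to square. However, $c=0$, and so $\varphi_\xi(y)=\varphi_\xi(y_1e_1)+\varphi_\xi(y_2e_2)$. It follows that the dual cells do not depend on the choice of the diagonals. The first three rows of the table apply as before. Both diagonals of $[0,1]^2$, and all four triangles they determine, have the dual cell $\{\xi_0\}$, where $\xi_0=\frac12(a,b)$. The corresponding sets $Z_\sigma$ are the diagonals and the halves of the parallelogram $\Pi=H^{-1}(\xi_0-A[0,1]^2)$, for which $\area\Pi=S^\star$ and $w(\Pi)=\omega_S$.

Let $\Delta$ be the union of the diagonals of $\Pi$. They can be labeled so that the first is not vertical and the second is not horizontal, whence
\[
\card(\Gamma\cap\Delta)\le(w_1(\Pi)+1)+(w_2(\Pi)+1)=\omega_S+2 .
\]
So the diagonal edges carry at most $\omega_S+2$ equilibria. This exceeds the error allowed for the fourth row in Case 1 by one, and gives the estimate for $N^n(K)$.

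The two triangles of the square $z_n+[0,1]^2$ together carry no equilibrium if $z\notin\Pi$, at most one if $z\in\Pi\setminus\Delta$, exactly one if $z\in(\inter\Pi)\setminus\Delta$, and at most two if $z\in\Delta$. Hence Lemma~\ref{lem:count} gives $|S^n(K)-S^\star|\le(\omega_S+1)+(\omega_S+2)$.

\medskip\noindent
\emph{Part 2: The size of the window.}

For the cells in the table, we claim that $\|z\|_\infty$ is bounded on $Z_\sigma$ by
\begin{equation}\label{eq:size}
\tfrac12\omega_U\ \text{ (vertex)},\qquad \tfrac12\omega_U+\omega_S\ \text{ (edges)},\qquad \omega_S+1\ \text{ (triangles)}.
\end{equation}
The first two bounds follow from $\sigma^*\subset R$. For the third, note that $c(e_1-e_2)=By'$ for some $y'\in[-1,1]^2$. Indeed, if $\det B=ab+bc+ca>0$, take $y'=\frac{c}{\det B}(b,-a)$. Otherwise $c=0$ or $a=b=0$, and we take $y'=0$ or $y'=e_1$. So the dual cell of a triangle is a point $By$ with $y=\frac12(e_1+e_2\pm y')\in[0,1]^2$. Thus $Z_\sigma=H^{-1}A(y-\sigma)-y$, which gives the third bound.

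Each of the three lower estimates in the theorem is trivial unless its error term is less than the corresponding index, and hence less than $K$. In that case (\ref{eq:size}) shows that the sets used for this estimate lie in $[-K+1,K-1]^2$, as we assumed.
\end{proof}

\section{The average numbers of equilibria}\label{sec:average}

The same argument shows that the errors cancel on average, as in \cite[Section 5]{DLS}. We use Weyl's theorem \cite{We}: if $1,\eta_1,\eta_2$ are linearly independent over $\Q$, then the means of a Riemann integrable function on $\R^2/\Z^2$ along the sequence $n(\eta_1,\eta_2)$ tend to its integral.

\begin{cor}
Let $1$, $\eta_1=\frac{u_1}{u_2-u_1}$ and $\eta_2=\frac{v_1}{v_2-v_1}$ be linearly independent over $\Q$, and let $K\ge\omega_U+\omega_S+2$. Then the arithmetic means of the sequences $U^n(K)$, $N^n(K)$ and $S^n(K)$ tend to $U^\star$, $N^\star$ and $S^\star$, respectively.
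\end{cor}

\begin{proof}
By (\ref{eq:size}), the assumption of Part 1 above is satisfied. Fix a block of the table, and let $g(\theta)$ be the sum of the numbers $\card((\theta+\Z^2)\cap Z_\sigma)$ over this block. The integral of $g$ over $\R^2/\Z^2$ is the sum of the areas of these sets, that is, the corresponding index.

Let $X$ be the set of those $\theta$ for which $\theta+\Z^2$ meets the boundary of some $Z_\sigma$ or, if $M=0$, meets $\Delta$. It is a closed null set, and $g$ is locally constant outside it. Along any subsequence as in the proof of Theorem~\ref{thm:main} with $\theta_n\to\theta\notin X$, the number of equilibria is eventually $g(\theta)=g(\theta_n)$. So, for any $\varepsilon>0$, it equals $g(\theta_n)$ for all but finitely many $n$ such that $\theta_n$ is at distance at least $\varepsilon$ from $X$. Since $\theta_n\equiv n(\eta_1,\eta_2)$, Weyl's theorem shows that the exceptional $n$ have density zero. Both sequences are bounded, and Weyl's theorem applied to $g$ finishes the proof.
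\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{rem}\label{rem:compare}
The error terms in \cite{DLS} are written with twenty-four quantities $V_s$, $W_s$. They enter through $\max\{|V_s|,|W_s|,|V_s-W_s|,|V_s+W_s|\}=|V_s|+|W_s|$, and the common denominator is $|\det H|/\lambda$. Multiplying out, we find that
\[
\adj(H)\diag(B_{11},B_{22})=\lambda\begin{pmatrix}-V_1&W_1\\ V_2&-W_2\end{pmatrix},\qquad
\adj(H)A=\lambda\begin{pmatrix}V_4&V_3\\ W_4&W_3\end{pmatrix}.
\]
Hence $\Err_U=\omega_U+2$ and $\Err_S=2\omega_S+4$.
\end{rem}

\begin{rem}\label{rem:correct}
The method described in \cite{DLS} allows an error of $w+2$ for each of the three parallelograms belonging to edges. By our table, this leads to
\[
\Err_N=\omega_U+2\omega_S+6=\Err_U+\Err_S .
\]
The printed expression turns into this one if the factor $b$ is moved from $W_5$ to $V_6$, the factor $a$ from $W_7$ to $V_8$, and the factor $c=\lambda\rho|M|$ from $W_9$ to $V_{10}$ and from $W_{11}$ (where it also lacks its $\rho$) to $V_{12}$.

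The correction cannot be avoided. Let $r(u,v)=(u,\,v,\,1-0.05u^2-0.495v^2)$ on $[-1,1]^2$, and let $n$ be even, so that $\Gamma_n=\Z^2$. Then $\rho=\lambda=1$, $M=0$, $A$ is the identity matrix, $B=\diag(0.1,\,0.99)$, and
\[
Z_{[0,e_1]}=\big[-\tfrac{19}{18},\tfrac1{18}\big]\times[-49.5,\,49.5],\qquad
Z_{[0,e_2]}=\big[-\tfrac1{18},\tfrac1{18}\big]\times[-50.5,\,49.5].
\]
These rectangles contain $198$ and $100$ lattice points. No lattice point lies on the boundary of any $Z_\sigma$. In particular, none lies on $\Delta$, because for $z\in\Z^2$ the first coordinate of $200(\xi_0-Hz)$ is even and the second is odd. So the equilibria in the window are generic, and $N^n(K)=298$ for every $K\ge52$ and all large even $n$. On the other hand, $N^\star=1.09/0.009<122$, and the printed formula gives $\Err_N=6+1.021/0.009<120$.
\end{rem}

\begin{rem}
We did not use the assumptions of \cite{DLS} that $r$ is $C^3$, that $m$ is its only equilibrium, and that the equilibria of $P^n$ are generic. Like the original theorem, ours concerns a fixed window, and it says nothing about equilibria whose grid coordinates are unbounded as $n\to\infty$. For plane curves, such equilibria were ruled out in \cite{DLSi}.
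\end{rem}

\end{document}
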